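\documentclass[10pt,journal,twoside]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb, cite, booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\expn}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Asymptotics of Fingerprinting Beyond the Marking Assumption: Static and Dynamic Capacities with Errors, Erasures and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-coalition capacity of fingerprinting when the pirates may damage marks that they have not detected. For any finite alphabet, and for a class of attacks that includes the standard digit models, adversarial errors, erasures and detector noise, the capacity against $c$ pirates is $(V + o(1))/(2c^2 \ln 2)$, where $V$ is the value of a variational problem that does not involve $c$. Simple decoders attain this rate. Above it the error probability tends to one for every code and every decoder, even with feedback. No regularity of the attacks is assumed.

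For binary codes with a fraction $\delta$ of adversarial errors we find $V$ explicitly. One percent of errors lengthens optimal codes by a factor of about $2.4$. Near $\delta = \frac12$ the capacity vanishes as $(1-2\delta)^3/c^2$, where the best previous construction had exponent $4$. We also give exact constants for two erasure models.
\end{abstract}


\section{Introduction}

\subsection{Fingerprinting}

\IEEEPARstart{A}{distributor} who hands every user a differently watermarked copy of some content can identify the source of a leak, unless several users mix their copies. Fingerprinting codes protect against such coalitions. The central question is how long a code for $n$ users must be to expose a member of any coalition of $c$ pirates.

This question is usually studied under the marking assumption of Boneh and Shaw~\cite{boneh98}: a position in which all pirates hold the same symbol is \emph{undetectable}, and they cannot change it.

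\subsection{Errors, erasures and noise}

Actual watermarks give no such guarantee. Pirates can filter or crop the content, and detectors make mistakes. The applications of fingerprinting to traitor tracing~\cite{boneh08}, differential privacy~\cite{bun14} and adaptive data analysis~\cite{steinke15} also need codes that survive damage to a constant fraction of the positions. Such damage is dangerous because the pirates can aim all of it at the undetectable positions, on which tracing relies.

\subsection{Model}

Each user receives a symbol from an alphabet $\cQ$ of size $q \geq 2$ in each of $\ell$ positions. An unknown nonempty set of at most $c$ users are pirates.

\subsubsection{Encoder}
The distributor holds a secret random key. In the \emph{static} game the code is an arbitrary function of this key. In the \emph{dynamic} game the symbols in position $i$ may also depend on the outputs $y_1, \dots, y_{i-1}$ defined next.

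\subsubsection{Collusion channel}
Let $A_i \subseteq \cQ$ be the set of symbols that the pirates hold in position $i$. They choose an action $s_i$ from a finite set $\cS$, and the distributor observes an output $y_i$ in a finite set $\cY$, drawn from a memoryless channel $W(\cdot \mid s_i)$. The action may depend on private randomness and on all of the pirates' symbols (in the dynamic game, those received so far). It has a cost $D(A_i, s_i) \in [0, \infty]$, and the attack is \emph{admissible} if
\begin{align}
\sum_{i=1}^{\ell} D(A_i, s_i) \leq \delta \ell
\end{align}
for a given budget $\delta > 0$. We make three assumptions.
\begin{itemize}
\item[(A1)] If $A \subseteq B$, then $D(B, s) \leq D(A, s)$.
\item[(A2)] For each $x \in \cQ$, some action $s(x)$ has $D(\{x\}, s(x)) = 0$.
\item[(A3)] Either $\cS = \cY$ and $W$ is the identity, or all entries of $W$ are positive.
\end{itemize}
Costs in $\{0, \infty\}$ give the restricted, unreadable and arbitrary digit models and, with a positive $W$, the noisy combined digit model~\cite{skoric11}. Finite costs describe errors and erasures.

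\subsubsection{Decoder}
From the key and the outputs, the distributor computes a set of accused users. He errs if he accuses an innocent user, or if the attack is admissible and he accuses nobody. A rate $R$ is achievable if there are schemes with $n \geq 2^{R\ell}$ whose error probability, maximized over coalitions and attacks, tends to $0$ as $\ell \to \infty$. The capacity is the supremum of these rates.

We write $C^j$ and $C^d$ for the capacities of the static and the dynamic game. We write $C^s$ for the static capacity with bias-based codes and \emph{simple} decoders, which judge each user from his own code word, the biases and the outputs.

In dynamic traitor tracing one usually wants to catch \emph{all} pirates~\cite{laarhoven13}. The distributor may then disconnect users after each position, and $A_i$ refers to the pirates who are still connected. He errs if he disconnects an innocent user, or if a pirate is still connected at the end of an admissible attack. Call this capacity $C^a$. Accusing the first disconnected user gives a scheme for the dynamic game, so
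\begin{align}
C^s \leq C^j \leq C^d, \qquad C^a \leq C^d. \label{eq:order}
\end{align}

\subsection{Related work}

Under the marking assumption, Tardos~\cite{tardos03} constructed codes of length $O(c^2 \ln n)$ and showed that the quadratic dependence on $c$ is necessary. Moulin~\cite{moulin08} and Amiri and Tardos~\cite{amiri09} described achievable rates by mutual information games. Huang and Moulin~\cite{huang12} obtained the binary asymptotics $1/(2c^2 \ln 2)$, using a regularity condition on the attack. Boesten and \v{S}kori\'{c}~\cite{boesten11} found the factor $q-1$ for the restricted digit model, and simple decoders that attain it were given in~\cite{oosterwijk13}.

The closest work to ours is that of Boesten and \v{S}kori\'{c}~\cite{boesten12} and Huang and Moulin~\cite{huang12b} on the combined digit model. They analyze the static mutual information game for attacks with a regular large-$c$ limit, and reduce it to a game about Fisher information. Our energy functional, and its reading in terms of maps between spheres, come from this line of work.

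Laarhoven~\cite{laarhoven14} computed capacities for attacks known to the distributor, where joint decoders often beat simple ones. He asked about feedback, tuple decoders and larger alphabets. The dynamic capacity was also left open in~\cite{laarhoven13}.

Codes that tolerate adversarial erasures were studied in~\cite{boneh08, nuida09, boneh10}. For adversarial errors, Bun, Ullman and Vadhan~\cite{bun14} reached $\delta = \frac{1}{75}$ by padding the Tardos code with constant positions. Steinke and Ullman~\cite{steinke15} handled every $\delta < \frac12$, catching all pirates dynamically at a rate of order $(1-2\delta)^4/c^2$. To our knowledge, neither the capacity nor the correct exponent was known for this model.

\subsection{Contributions and outline}

Let $\Delta$ be the simplex of distributions on $\cQ$, with vertices $e_x$. A function on $\Delta$ is \emph{smooth} if it has a $C^\infty$ extension to a neighborhood. We write $\partial_x f(p)$ for the derivative of $f$ at $p$ in the direction $e_x - p$.

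A \emph{profile} $\sigma$ assigns to each $p \in \Delta$ a distribution $\sigma(p)$ on $\cS$, with output law $g(p) = \sigma(p) W$. We require the unit vector $u(p) = (\sqrt{g_y(p)})_{y \in \cY}$ to be smooth in $p$, and the cost below to be finite for all $p$. The \emph{energy} and the \emph{cost} of $\sigma$ are
\begin{align}
E_\sigma(p) &= 4 \sum_{x \in \cQ} p_x \|\partial_x u(p)\|^2, \\
D_\sigma(p) &= \sum_{s \in \cS} \sigma_s(p) D(\supp p, s).
\end{align}
Here $\|\cdot\|$ is the Euclidean norm and $0 \cdot \infty = 0$. Both functions are bounded. Define
\begin{align}
V(\mu) &= \inf_{\sigma} \sup_{p \in \Delta} \big[ E_\sigma(p) + \mu (D_\sigma(p) - \delta) \big], \\
V &= \sup_{\mu \geq 0} V(\mu).
\end{align}
Playing $s$ with probability proportional to $(\sum_{x : s(x) = s} p_x)^2$ defines a profile $\sigma^0$, whose cost is zero by (A1) and (A2). Hence $0 \leq V < \infty$.

\begin{theorem} \label{thm:main}
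Under (A1)--(A3), each of $C^s$, $C^j$, $C^d$ and $C^a$ equals
\begin{align}
\frac{V + o(1)}{2c^2 \ln 2} \qquad (c \to \infty).
\end{align}
Moreover, for every $V' > V$ and all large $c$, any sequence of schemes with $\ln n \geq V' \ell/(2c^2)$ has error probability tending to $1$ as $\ell \to \infty$.
\end{theorem}

Section~\ref{sec:simple} proves the lower bound. Its main step turns an arbitrary attack into a profile, which removes the need for regularity assumptions. Section~\ref{sec:joint} proves the converse, with an attack that keeps reweighting the pirates so that none of them leaks more than his share. Section~\ref{sec:explicit} computes the constants in Table~\ref{tab:one}, and Sections~\ref{sec:discussion} and~\ref{sec:open} discuss the results and what remains open. For the plain marking assumption the constant was known, and we do not claim it as new.

\begin{table*}[!t]
\renewcommand{\arraystretch}{1.6}
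\caption{The constant $V$ for three models with budget $\delta$. In each case optimal codes have length about $2c^2 \ln n / V$.}
\label{tab:one}
\centering
\begin{tabular}{llll} \toprule
Model & $V$ & Near the largest tolerable $\delta$ & Result \\ \midrule
Binary, errors & $\max_{\delta \leq t \leq 1/2} (1 - \frac{\delta}{t}) (\frac{2}{\pi} \arcsin(1-2t))^2$ & $\frac{16}{27\pi^2} (1-2\delta)^3$ & Corollary~\ref{cor:errors} \\
Binary, erasures of undetectable positions & $\max_{\delta \leq t \leq 1} (1 - \frac{\delta}{t}) (\frac{2}{\pi} \arccos t)^2$ & $\frac{2}{\pi^2} (1-\delta)^2$ & Corollary~\ref{cor:erasures} \\
$q$-ary, every erasure counted & $(q-1)(1-\delta)$ & $(q-1)(1-\delta)$ & Proposition~\ref{prop:qary} \\ \bottomrule
\end{tabular}
\end{table*}


\section{Simple capacities}
\label{sec:simple}

From now on information is measured in nats. We use
\begin{align}
\phi(a, b) = a \ln(a/b) - a + b,
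\end{align}
whose sum over the coordinates of two distributions is their relative entropy. Taylor's theorem and $\ln t \leq t - 1$ give
\begin{align}
\frac{(a-b)^2}{2 \max(a,b)} \leq \phi(a,b) \leq \frac{(a-b)^2}{b}. \label{eq:phi}
\end{align}

Let $\Theta_c$ be the compact convex set of channels $\theta$ from $\cQ^c$ to $\cS$ that are symmetric in their $c$ inputs and never use an action of infinite cost. For inputs $X_1, \dots, X_c$ drawn independently from $p$, let $I(p, \theta) = I(X_1; Y)$ and let $D(p, \theta)$ be the expected cost. Put
\begin{align}
v_c(\mu) = \min_{\theta \in \Theta_c} \max_{p \in \Delta} \big[ 2c^2 I(p,\theta) + \mu (D(p,\theta) - \delta) \big].
\end{align}

\subsection{Achievable rates}

The static scheme below uses Moulin's empirical mutual information decoder~\cite{moulin08}. We include its analysis because we need it with costs and with disconnections.

\begin{proposition} \label{prop:ach}
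For all $c$ and all $\mu \geq 0$, both $C^s$ and $C^a$ are at least $v_c(\mu)/(2c^2 \ln 2)$.
\end{proposition}

\begin{IEEEproof}
Let $0 < R < T < T_0 < v_c(\mu)/(2c^2)$, $\mu' = \mu/(2c^2)$ and $n = \lceil e^{R\ell} \rceil$. The payoff is continuous, and convex in $\theta$. The minimax theorem, applied on a fine grid in $\Delta$, gives a finitely supported random bias $P$ such that
\begin{align}
\expn \big[ I(P,\theta) + \mu' (D(P,\theta) - \delta) \big] \geq T_0 \quad \text{for all } \theta \in \Theta_c. \label{eq:minimax}
\end{align}
Draw independent copies $P_1, \dots, P_\ell$ of $P$, and draw all symbols in position $i$ independently from $P_i$. The \emph{score} of a user on an interval of positions is the length of the interval times the empirical mutual information between his symbols and the outputs, conditioned on the biases.

Suppose that, given the biases, a user's word is independent of the outputs and of a collection of at most $c+1$ disjoint intervals. By the method of types~\cite[Chapter~11]{cover06}, the sum of his scores on these intervals exceeds $t$ with probability at most
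\begin{align}
\ell^{O(1)} e^{-t}. \label{eq:innocent}
\end{align}

\emph{Static game.} Accuse everyone whose score on $\{1, \dots, \ell\}$ exceeds $T\ell$. By \eqref{eq:innocent}, with probability $1 - o(1)$ no innocent user is accused.

Pad the coalition with innocent users to size $c$. By (A1) this does not increase the cost. Let $Z_i \in \cQ^c$ be the column of the padded coalition. Given all columns and actions, the pairs $(P_i, y_i)$ are independent, with $P_i$ following its posterior given $Z_i$ and, independently, $y_i \sim W(\cdot \mid s_i)$. By Hoeffding's inequality, with probability $1 - o(1)$ uniformly over attacks, the joint type of $(P_i, Z_i, s_i, y_i)$ is within $o(1)$ of
\begin{align}
\Pr(P = p) \, p^{\otimes c}(z) \, \hat\theta(s \mid z) \, W(y \mid s).
\end{align}
Here $\hat\theta$ is the empirical law of the action given the column, completed by free actions on columns that do not occur.

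If the total cost is finite, the symmetrization $\bar\theta$ of $\hat\theta$ lies in $\Theta_c$ and has the same expected cost. By convexity, the average over $j$ of $I(X_j; Y \mid P)$ under $\hat\theta$ is at least $\expn I(P, \bar\theta)$. So \eqref{eq:minimax} shows that, with $\ell' = \ell$,
\begin{align}
\tfrac1c (\text{sum of the $c$ scores}) + \mu' (\text{cost} - \delta \ell') \geq T_0 \ell' - o(\ell). \label{eq:key}
\end{align}
For an admissible attack some score therefore exceeds $T\ell$.

\emph{Catching all pirates.} Cut the positions played so far into phases at the times of disconnections. Disconnect a user as soon as the sum of his scores over the phases exceeds $T\ell$. Consider the run in which this rule is applied to pirates only. It has at most $c+1$ phases. By \eqref{eq:innocent} and a union bound over users and times, it agrees with the real run with probability $1 - o(1)$.

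In each phase, pad the connected pirates to size $c$ from a fixed list of $c$ innocent users. The attack is now causal, so the differences between the counts used above and their conditional means are martingales with bounded increments. By Azuma's inequality they are $o(\ell)$ on all intervals simultaneously, with probability $1 - o(1)$. Hence \eqref{eq:key} holds for every phase of finite cost, with $\ell'$ its length. (For $\ell' = o(\ell)$ it is trivial.)

Suppose a pirate survives an admissible attack. Summing \eqref{eq:key} over the phases, the scores add up to at least $cT_0\ell - o(\ell)$. But one position changes a score by $O(\ln \ell)$, so each pirate collects at most $T\ell + O(\ln \ell)$. By \eqref{eq:innocent} the padding users collect $o(\ell)$. This contradicts $T < T_0$.
\end{IEEEproof}

\subsection{Large coalitions}

An optimal $\theta$ need not have a smooth limit, and $2c^2 I$ need not be close to a Fisher information near the boundary of the simplex. We therefore flatten the attack near the boundary. Fix a small $\eta > 0$ and put
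\begin{align}
h(t) = \big(\sqrt{t + \eta^2} - \eta\big)^2.
\end{align}
On $[0,1]$ this function is smooth and increasing, it vanishes only at $0$, and
\begin{align}
t - 2\eta\sqrt{t} \leq h(t) \leq t, \qquad h'(t)^2 = \frac{h(t)}{t + \eta^2}. \label{eq:h}
\end{align}
For a distribution $p$ on $\cQ$ or on $\cY$, let $S(p) = \sum_x h(p_x)$ and $\tilde p_x = h(p_x)/S(p)$. Then $1 - O(\eta) \leq S(p) \leq 1$, and $\tilde p$ has the same support as $p$.

\begin{lemma} \label{lem:chain}
Let $f$ be a smooth vector-valued function on $\Delta$, and let $u(p) = f(\tilde p)$. Then
\begin{align}
\sum_x p_x \|\partial_x u(p)\|^2 \leq \frac{1}{S(p)} \sum_x \frac{p_x}{p_x + \eta^2} \, \tilde p_x \|(\partial_x f)(\tilde p)\|^2.
\end{align}
\end{lemma}

\begin{IEEEproof}
The formula $f(\tilde p)$ defines $u$ on a neighborhood of $\Delta$ in $\mathbb{R}^q$. Its ordinary partial derivatives are
\begin{align}
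\dot u_x = h'(p_x) (\partial_x f)(\tilde p)/S(p).
\end{align}
Since $\partial_x u = \dot u_x - \sum_{x'} p_{x'} \dot u_{x'}$, the left side of the claim is the variance of $\dot u_x$ for $x \sim p$. It is at most $\sum_x p_x \|\dot u_x\|^2$, which equals the right side by \eqref{eq:h}.
\end{IEEEproof}

\begin{proposition} \label{prop:limit}
For every $\mu \geq 0$, $\liminf_{c \to \infty} v_c(\mu) \geq V(\mu)$.
\end{proposition}

\begin{IEEEproof}
Let $v > \liminf v_c(\mu)$ and $K = v + \mu\delta$. For infinitely many $c$ there is a $\theta \in \Theta_c$ with
\begin{align}
2c^2 I(p,\theta) + \mu(D(p,\theta) - \delta) \leq v \quad \text{for all } p, \label{eq:assume}
\end{align}
and in particular $2c^2 I(p,\theta) \leq K$. Let $\tau(p)$ be the law of the action when the inputs are drawn from $p$, and let $G(p) = \tau(p) W$. Both are polynomials in $p$. By symmetry of $\theta$, the law of $Y$ given $X_1 = x$ is $G + \frac1c \partial_x G$. Thus
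\begin{align}
I(p,\theta) = \sum_{x : p_x > 0} p_x \sum_y \phi\big(G_y + \tfrac1c \partial_x G_y, \, G_y\big).
\end{align}
Put $J_x = \sum_y (\partial_x G_y)^2/(G_y + \eta^2)$, and call $x$ \emph{regular} at $p$ if $|\partial_x G_y(p)| \leq c\eta^2$ for all $y$. The lower bound in \eqref{eq:phi} gives
\begin{align}
\sum_{x \text{ regular}} p_x J_x(p) \leq 2c^2 I(p,\theta). \label{eq:regular}
\end{align}
As probabilities are at most $1$, the same bound also gives $p_x \sum_y (\partial_x G_y)^2 \leq K$ for every $x$. Hence
\begin{align}
p_x J_x(p) \leq \frac{K}{\eta^2}, \quad \text{and} \quad p_x \leq \frac{K}{c^2 \eta^4} \text{ if $x$ is irregular.} \label{eq:irregular}
\end{align}

We now build a profile $\sigma$ with $u(p) = f(\tilde p)$. Constants in $O(\eta)$ will not depend on $c$ or $p$.
\begin{itemize}
\item If $W$ is the identity, let $\sigma(p)$ be the flattening $\tilde G$ of the distribution $G(\tilde p)$. Then $f = w/\|w\|$ with $w_y = \sqrt{G_y + \eta^2} - \eta$. This is smooth, and $4\|\partial_x f\|^2 \leq 4\|\partial_x w\|^2/\|w\|^2 = J_x/S(G)$.
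\item If $W$ is positive, let $\sigma(p) = \tau(\tilde p)$. Then $f = \sqrt{G}$ is smooth, and $4\|\partial_x f\|^2 \leq (1 + \eta^2/\min W) J_x$.
\end{itemize}
In both cases Lemma~\ref{lem:chain} yields
\begin{align}
E_\sigma(p) \leq (1 + O(\eta)) \sum_x \frac{p_x}{p_x + \eta^2} \, \tilde p_x J_x(\tilde p).
\end{align}
If $x$ is irregular at $\tilde p$, then $h(p_x) \leq \tilde p_x \leq K/(c^2\eta^4)$. For fixed $\eta$ this forces $p_x = o(1)$ uniformly as $c \to \infty$, so by \eqref{eq:irregular} these terms contribute $o(1)$. By \eqref{eq:regular},
\begin{align}
E_\sigma(p) \leq 2c^2 I(\tilde p, \theta) + O(\eta) + o(1).
\end{align}

For the cost, note that $\sigma_s(p) \leq (1 + O(\eta)) \tau_s(\tilde p)$, and that symbols drawn from $\tilde p$ always lie in $\supp p$. By (A1), $D_\sigma(p)$ is finite and at most $D(\tilde p, \theta) + O(\eta)$. Applying \eqref{eq:assume} at $\tilde p$, we get $V(\mu) \leq v + O(\eta) + o(1)$. Let $c \to \infty$ along the subsequence, and then $\eta \to 0$.
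\end{IEEEproof}

Propositions~\ref{prop:ach} and~\ref{prop:limit}, with \eqref{eq:order}, prove the lower bounds in Theorem~\ref{thm:main}.


\section{Joint and dynamic capacities}
\label{sec:joint}

An arbitrary scheme need not treat the users alike, and with feedback it can concentrate on one pirate at a time. Since catching one pirate is enough, a bound on the average leakage does not give a converse. The attack must protect every pirate while staying within its budget.

\subsection{Weighted attacks}

A \emph{mode} $m = (\sigma, a)$ consists of a profile and positive weights $a_1, \dots, a_c$ with sum $1$. On receiving a column $z \in \cQ^c$, the pirates draw their action from $\sigma(p)$, where
\begin{align}
p = p(z) = \sum_{j=1}^c a_j e_{z_j}.
\end{align}
The support of $p$ is the set of received symbols, so the expected cost is $D_\sigma(p)$.

As in Tardos's lower bound~\cite{tardos03}, we compare the output with one that ignores a given pirate. Fix $\eta \in (0,1)$ and $\kappa = \eta/c^2$, and put
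\begin{align}
p^{(j)} = \frac{p - a_j e_{z_j}}{1 - a_j}, \qquad \nu_{j,y}(z) = \frac{g_y(p^{(j)}) + \kappa}{1 + |\cY| \kappa}.
\end{align}
The distribution $\nu_j(z)$ does not depend on $z_j$. Let the \emph{leakage} $L_j(z)$ be the relative entropy of $g(p)$ with respect to $\nu_j(z)$.

\begin{lemma} \label{lem:weights}
For each profile $\sigma$ there is a constant $B_\sigma$ such that the following holds for every $\eta \in (0,1)$ and all $c \geq c_0(\sigma, \eta)$. For any probability vector $(\rho_1, \dots, \rho_c)$ there are weights $a$ such that, for all columns $z$,
\begin{align}
2c^2 \sum_{j=1}^c \rho_j L_j(z) \leq E_\sigma(p(z)) + B_\sigma \eta.
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $H = \sum_j (\rho_j + \eta/c)^{-1}$ and $a_j = (\rho_j + \eta/c)^{-1}/H$. By Cauchy--Schwarz, $H \geq c^2/(1+\eta)$. Therefore
\begin{align}
a_j \leq \frac{2}{\eta c}, \qquad \rho_j a_j^2 \leq \frac{a_j}{H} \leq \frac{(1+\eta) a_j}{c^2}. \label{eq:weights}
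\end{align}
Implied constants below depend only on $\sigma$ and $\eta$. Fix $j$, and write $\alpha_y = u_y(p)$ and $\beta_y = u_y(p^{(j)})$. Since $p - p^{(j)} = \frac{a_j}{1-a_j}(e_{z_j} - p)$, we have
\begin{align}
(\alpha_y - \beta_y)^2 = a_j^2 (\partial_{z_j} u_y(p))^2 + O(c^{-3}) = O(\kappa). \label{eq:taylor}
\end{align}
Also $L_j \leq \sum_y \phi(\alpha_y^2, \beta_y^2 + \kappa)$, because $\ln(1 + |\cY|\kappa) \leq |\cY|\kappa$.

We bound the terms of this sum in two ways. First,
\begin{align}
(\alpha_y + \beta_y)^2 \leq 8\beta_y^2 + 2(\alpha_y - \beta_y)^2 = O(\beta_y^2 + \kappa).
\end{align}
The upper bound in \eqref{eq:phi} thus gives a constant $M = M(\sigma, \eta)$ with
\begin{align}
\phi(\alpha_y^2, \beta_y^2 + \kappa) \leq M (\alpha_y - \beta_y)^2 + 2\kappa. \label{eq:crude}
\end{align}
We use this when $\alpha_y$ is small. If $u_y(p) = 0$ and $p_x > 0$, then $p$ can move both ways along $e_x - p$ within $\Delta$, and $u_y \geq 0$ forces $\partial_x u_y(p) = 0$. By compactness there is an $\omega = \omega(\sigma, \eta) > 0$ such that
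\begin{align}
u_y(p) < \omega \quad \Longrightarrow \quad \sum_x p_x (\partial_x u_y(p))^2 \leq \eta/M. \label{eq:zeros}
\end{align}
Second, if $\alpha_y \geq \omega$, then $\phi(a, b + \kappa) \leq \phi(a,b) + \kappa$ and a Taylor expansion give
\begin{align}
\phi(\alpha_y^2, \beta_y^2 + \kappa) \leq 2(\alpha_y - \beta_y)^2 + \kappa + O(c^{-3}). \label{eq:sharp}
\end{align}

Use \eqref{eq:crude} for $\alpha_y < \omega$ and \eqref{eq:sharp} otherwise, and substitute \eqref{eq:taylor}. Multiply by $2c^2 \rho_j$ and sum over $j$. By \eqref{eq:weights}, \eqref{eq:zeros} and $\sum_{j : z_j = x} a_j = p_x$,
\begin{align}
2c^2 \sum_j \rho_j L_j \leq (1+\eta) E_\sigma(p) + 8|\cY|\eta + O(1/c).
\end{align}
So $B_\sigma = \max_p E_\sigma(p) + 8|\cY| + 1$ works.
\end{IEEEproof}

\subsection{The converse}

The pirates now view their $c$ leakages and their cost as a vector payoff, which they steer by Blackwell's approachability strategy~\cite{blackwell56}. They change mode only a bounded number of times, so the choice of modes reveals almost nothing.

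\begin{proposition} \label{prop:converse}
Let $V' > V$ and let $c$ be large enough. For any dynamic schemes with $\ln n \geq V'\ell/(2c^2)$, there are coalitions and attacks for which, with probability tending to $1$ as $\ell \to \infty$, the attack is admissible and the distributor errs.
\end{proposition}

\begin{IEEEproof}
\emph{Choosing the modes.} Fix $V < V_1 < V_2 < V'$. For each $\lambda \in [0,1]$ there is a profile with
\begin{align}
\sup_p \big[ \lambda (E_\sigma(p) - V_1) + (1-\lambda)(D_\sigma(p) - \delta) \big] < 0. \label{eq:lambda}
\end{align}
For $\lambda > 0$ this follows from $V(\frac{1-\lambda}{\lambda}) < V_1$, and for $\lambda = 0$ we take $\sigma^0$. The condition is open in $\lambda$, so finitely many profiles cover $[0,1]$. Choose $\eta$ with $B_\sigma \eta < V_2 - V_1$ for all of them, and fix $c$ large enough for Lemma~\ref{lem:weights} to apply to each.

For a mode $m$ and a column $z$, define $r(m,z) \in \mathbb{R}^{c+1}$ by
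\begin{align}
r_0 = D_\sigma(p(z)) - \delta, \qquad r_j = 2c^2 L_j(z) - V_2 \quad (j \geq 1).
\end{align}
Let $\rho = (\rho_0, \dots, \rho_c)$ be a probability vector. Take the profile of \eqref{eq:lambda} for $\lambda = 1 - \rho_0$, and the weights of Lemma~\ref{lem:weights} for $(\rho_1, \dots, \rho_c)/\lambda$ (any weights if $\lambda = 0$). This mode has $\langle \rho, r(m,z) \rangle < 0$ for all $z$. The condition is open in $\rho$. So there are a finite set of modes $\cM$ and a $\zeta > 0$ such that, for every $\rho$, some $m \in \cM$ satisfies
\begin{align}
\langle \rho, r(m,z) + 2\zeta \mathbf{1} \rangle \leq 0 \quad \text{for all } z. \label{eq:halfspace}
\end{align}

\emph{The attack.} Let $M_0$ bound the norms of the vectors $r(m,z) + 2\zeta\mathbf{1}$ for $m \in \cM$, and fix an integer $N \geq (2M_0/\zeta)^2$. Divide the positions into $N$ epochs of length at most $2\ell/N$. Let $\Gamma_k$ be the sum of $r + 2\zeta\mathbf{1}$ over the first $k$ epochs, and $\Gamma_k^+$ its coordinatewise positive part. In epoch $k+1$ the pirates use a mode satisfying \eqref{eq:halfspace} for $\rho$ proportional to $\Gamma_k^+$, or a fixed mode if $\Gamma_k^+ = 0$. Then
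\begin{align}
\|\Gamma_{k+1}^+\|^2 &\leq \|\Gamma_k^+ + (\Gamma_{k+1} - \Gamma_k)\|^2 \nonumber \\
&\leq \|\Gamma_k^+\|^2 + (2M_0\ell/N)^2.
\end{align}
Thus $\|\Gamma_N^+\| \leq \zeta\ell$. Whatever the distributor does, each coordinate of $r$ sums to at most $-\zeta\ell$ over the $\ell$ positions.

Let $Z_i$ be the pirates' column in position $i$, and put
\begin{align}
\Lambda_j = \sum_{i=1}^{\ell} \ln \frac{g_{y_i}(p(Z_i))}{\nu_{j,y_i}(Z_i)},
\end{align}
where each term uses the current mode. The terms take finitely many values, and their conditional means are the leakages $L_j(Z_i)$. Similarly, the actual costs are bounded and have conditional means $D_\sigma(p(Z_i))$. By Azuma's inequality, with probability $1 - o(1)$ the attack is admissible and
\begin{align}
\Lambda_j \leq V_2 \ell/(2c^2) \quad \text{for all } j. \label{eq:llr}
\end{align}

\emph{Tracing fails.} Let the pirates $U_1, \dots, U_c$ be independent uniformly random users. Repetitions only make the coalition smaller. Fix $j$, and condition on the key and on all $U_k$ with $k \neq j$. The columns and the modes are then functions of $U_j$ and the outputs.

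For each fixed sequence of modes $\mathbf{m} \in \cM^N$, the product
\begin{align}
Q_{\mathbf{m}}(y) = \prod_{i=1}^{\ell} \nu_{j,y_i}(Z_i)
\end{align}
is a probability distribution on $\cY^\ell$ that does not depend on $U_j$. Given $U_j$, the true probability of $y$ is $e^{\Lambda_j} Q_{\mathbf{m}}(y)$, where $\mathbf{m}$ is the sequence actually used. Each $y$ determines at most one accused user of smallest index. The probability that this user is $U_j$ and that \eqref{eq:llr} holds is therefore at most
\begin{align}
\frac{e^{V_2\ell/(2c^2)}}{n} \sum_{\mathbf{m}} \sum_y Q_{\mathbf{m}}(y) \leq |\cM|^N e^{-(V' - V_2)\ell/(2c^2)}.
\end{align}
This tends to $0$, since $\cM$ and $N$ do not depend on $\ell$. Summing over $j$, with probability $1 - o(1)$ the attack is admissible and the accused set is empty or contains an innocent user. By averaging, some fixed choice of $U_1, \dots, U_c$ does at least as well.
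\end{IEEEproof}

Static schemes and schemes with disconnections give dynamic schemes with no larger error probability. This completes the proof of Theorem~\ref{thm:main}.


\section{Errors and erasures}
\label{sec:explicit}

In this section $W$ is the identity.

\subsection{Binary alphabets}

Let $\cQ = \{0,1\}$, and suppose that $D(\{0,1\}, y) = 0$ for all $y$, so that detectable positions are free. For $t \geq 0$ define
\begin{align}
d(t) = \frac{2}{\pi} \min_{g^0, g^1} \arccos \sum_y \sqrt{g^0_y g^1_y},
\end{align}
where $g^x$ ranges over the distributions on $\cY$ with $\sum_y g^x_y D(\{x\}, y) \leq t$. This is the normalized Fisher--Rao distance between what the pirates can afford on an all-zero column and on an all-one column. It is nonincreasing in $t$.

\begin{proposition} \label{prop:binary}
For these models,
\begin{align}
V = \sup_{t > \delta} \Big(1 - \frac{\delta}{t}\Big) d(t)^2. \label{eq:binary}
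\end{align}
\end{proposition}

\begin{IEEEproof}
Write $p_1 = \sin^2 \alpha$ with $0 \leq \alpha \leq \frac{\pi}{2}$. Then
\begin{align}
E_\sigma = 4p_0 p_1 \|du/dp_1\|^2 = \|du/d\alpha\|^2,
\end{align}
and $E_\sigma$ vanishes at both endpoints. If the larger endpoint cost of $\sigma$ is $t$, then the curve $u$ on the unit sphere has length at least $\frac{\pi}{2} d(t)$, so $\sup E_\sigma \geq d(t)^2$.

Conversely, join optimal points $\sqrt{g^0}$ and $\sqrt{g^1}$ by a great circle arc. Traverse it smoothly, at rest near both endpoints, with speed at most $(1+\eta) d(t)$. This is a profile for every $\eta > 0$. Hence
\begin{align}
V(\mu) = \inf_{t \geq 0} \max\{d(t)^2, \mu t\} - \mu\delta. \label{eq:vmu}
\end{align}

Given $t_0 > \delta$, take $\mu = d(t_0)^2/t_0$. The maximum in \eqref{eq:vmu} is then at least $d(t_0)^2$ for every $t$, so $V \geq (1 - \delta/t_0) d(t_0)^2$.

Now let $V'$ exceed the right side of \eqref{eq:binary}. For $\mu > 0$ take $t = \delta + V'/\mu$. Then $d(t)^2 \leq V' t/(t - \delta) = \mu t$, so $V(\mu) \leq \mu t - \mu\delta = V'$. For $\mu = 0$, letting $t \to \infty$ gives $V(0) \leq V'$.
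\end{IEEEproof}

\subsubsection{Adversarial errors}
Here $\cY = \{0,1\}$, and changing an undetectable position costs $1$. This is the robust marking assumption of~\cite{bun14}.

\begin{corollary} \label{cor:errors}
For a fraction $0 < \delta < \frac12$ of errors,
\begin{align}
V = \max_{\delta \leq t \leq 1/2} \Big(1 - \frac{\delta}{t}\Big) \Big(\frac{2}{\pi} \arcsin(1-2t)\Big)^2.
\end{align}
In particular,
\begin{align}
V &= 1 - (432\,\delta/\pi^2)^{1/3} + O(\delta^{2/3}) && (\delta \to 0), \label{eq:small} \\
V &\sim \frac{16}{27\pi^2} (1-2\delta)^3 && (\delta \to \tfrac12). \label{eq:cubic}
\end{align}
Moreover, for \emph{every} $c$ and every such $\delta$,
\begin{align}
\min(C^s, C^a) \geq \frac{16}{27\pi^2} \cdot \frac{(1-2\delta)^3}{2c^2 \ln 2}. \label{eq:allc}
\end{align}
\end{corollary}

\begin{IEEEproof}
For $t \leq \frac12$ the closest pair is $g^0_1 = g^1_0 = t$. This gives $d(t) = \frac{2}{\pi}\arcsin(1-2t)$, and $d(t) = 0$ for larger $t$.

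For small $t$ we have $d(t)^2 = 1 - \frac{8}{\pi}\sqrt{t} + O(t)$. Minimizing $\delta/t + \frac{8}{\pi}\sqrt{t}$ gives $t = (\pi\delta/4)^{2/3}$ and \eqref{eq:small}. With $\gamma = 1 - 2\delta$ and $z = 1 - 2t$, the objective is
\begin{align}
\frac{\gamma - z}{1 - z} \Big(\frac{2}{\pi} \arcsin z\Big)^2.
\end{align}
Since $(\gamma - z) z^2$ has maximum $4\gamma^3/27$ at $z = 2\gamma/3$, \eqref{eq:cubic} follows.

For \eqref{eq:allc}, let $\theta \in \Theta_c$, and let $G(\alpha)$ be the probability of output $1$ when $p_1 = \sin^2\alpha$. Pinsker's inequality gives $2c^2 I(p,\theta) \geq (dG/d\alpha)^2$. If the larger endpoint cost is $t$, then $G(\frac{\pi}{2}) - G(0) \geq 1 - 2t$. So $v_c(\mu)$ is at least the right side of \eqref{eq:vmu} with $d(t)$ replaced by $\frac{2}{\pi}\max(1-2t, 0)$. Choose $\mu$ as in the proof of Proposition~\ref{prop:binary}, with $1 - 2t_0 = 2\gamma/3$. Then $v_c(\mu) \geq 16\gamma^3/(27\pi^2)$, and Proposition~\ref{prop:ach} applies.
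\end{IEEEproof}

The bound \eqref{eq:allc} improves the exponent in the rate of~\cite{steinke15} from $4$ to $3$. By \eqref{eq:cubic}, neither its exponent nor its constant can be improved in a bound valid for all $c$ and $\delta$.

\subsubsection{Adversarial erasures}
Now $\cY = \{0, 1, ?\}$. Undetectable positions cannot be flipped, and erasing one costs $1$.

\begin{corollary} \label{cor:erasures}
For a fraction $0 < \delta < 1$ of such erasures,
\begin{align}
V = \max_{\delta \leq t \leq 1} \Big(1 - \frac{\delta}{t}\Big) \Big(\frac{2}{\pi} \arccos t\Big)^2,
\end{align}
and $V \sim 2(1-\delta)^2/\pi^2$ as $\delta \to 1$.
\end{corollary}

\begin{IEEEproof}
The distributions $g^0$ and $g^1$ overlap only in the erasure symbol, so $d(t) = \frac{2}{\pi}\arccos t$ for $t \leq 1$. Near $t = 1$ we have $(\arccos t)^2 \sim 2(1-t)$, and $(t - \delta)(1-t)$ has maximum $(1-\delta)^2/4$.
\end{IEEEproof}

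\subsection{Arbitrary alphabets}

Finally let $\cY = \cQ \cup \{?\}$. A received symbol is free, any other symbol of $\cQ$ is forbidden, and an erasure costs $1$ in every position, detectable or not. In this model the pirates gain nothing asymptotically from choosing where to erase.

\begin{proposition} \label{prop:qary}
For $0 < \delta < 1$, this model has $V = (q-1)(1-\delta)$.
\end{proposition}

\begin{IEEEproof}
For the upper bound, erase with probability $\delta$ and otherwise draw a symbol from $\tilde p$. The cost is $\delta$ everywhere. With $w_y = \sqrt{p_y + \eta^2} - \eta$ we have
\begin{align}
4 \sum_x p_x (\partial_x w_y)^2 = \frac{p_y(1-p_y)}{p_y + \eta^2} \leq 1 - p_y.
\end{align}
So the energy is at most $(1-\delta)(q-1)/S(p)$. Let $\eta \to 0$.

For the lower bound take $\mu = q-1$. We must show that every profile has $E_\sigma + (q-1) D_\sigma \geq q-1$ somewhere. This is clear if $D_\sigma = u_?^2$ takes the value $1$. Otherwise $b = (u_x)_{x \in \cQ}/\sqrt{1 - D_\sigma}$ is a smooth unit vector, and
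\begin{align}
E_\sigma \geq (1 - D_\sigma) \cdot 4 \sum_x p_x \|\partial_x b\|^2. \label{eq:radial}
\end{align}

We finish with the Jacobian argument of~\cite{boesten11}. As a function of $\sqrt{p}$, the map $b$ sends the nonnegative part of the unit sphere to itself. At interior points, $2\sqrt{p_x}\,\partial_x$ is the derivative along the tangential projection of $e_x$. So $4\sum_x p_x \|\partial_x b\|^2$ is the sum of the squares of the $q-1$ singular values of the differential of $b$.

Since $b_x = 0$ whenever $p_x = 0$, every face is mapped into itself. Hence $b$ has degree one and is surjective. By the area formula, the product of the singular values is at least $1$ at some interior point. There the sum of their squares is at least $q-1$, and \eqref{eq:radial} gives the claim.
\end{IEEEproof}


\section{Discussion}
\label{sec:discussion}

For attacks known in advance, joint decoders can be better than simple decoders by a constant factor~\cite{laarhoven14}. Theorem~\ref{thm:main} shows that this gain disappears against worst-case attacks by large coalitions, in every model satisfying (A1)--(A3). The same holds for tuple decoders, which lie between the two, and for feedback. What feedback does provide is the ability to catch all pirates at the rate at which a static scheme catches one.

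The marking assumption turns out to be fragile. By \eqref{eq:small}, a fraction $\delta$ of errors removes a fraction of order $\delta^{1/3}$ of the capacity. For $\delta = 0.01$ the maximum in Corollary~\ref{cor:errors} is near $t = 0.04$ and gives $V \approx 0.41$.

Formula \eqref{eq:binary} can be read in terms of the padding idea of~\cite{bun14}. The distributor spends a fraction $\delta/t$ of the code on constant positions, which the pirates cannot tell from other undetectable positions. This limits their rate of damage to $t$. Each remaining position then yields information proportional to $d(t)^2$. The converse shows that no other way of enforcing the budget does better to first order.


\section{Open problems}
\label{sec:open}

\subsection{Small coalitions and short codes}

Our results let $n \to \infty$ before $c \to \infty$. They do not determine the capacities for a fixed $c$, or the optimal length when $n$ is polynomial in $c$. The latter regime is the one needed in privacy and data analysis, and it is covered by the construction of~\cite{steinke15}.

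\subsection{Larger alphabets}

Theorem~\ref{thm:main} characterizes the capacity for $q \geq 3$ with errors, and in the unreadable and combined digit models. We have not found closed forms for $V$ in these cases.

\subsection{Costs that depend on frequencies}

Our costs depend only on which symbols the pirates hold. If they also depend on how often each symbol occurs, then reweighting the pirates is no longer free, and the proof of Proposition~\ref{prop:converse} does not apply. Can a distributor then gain by treating the users unequally?


\end{document}
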